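\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,fullpage,booktabs,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{question}[thm]{Question}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}

\title{The Largest Automorphism Groups of Endomorphisms of $\mathbb{P}^N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

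\begin{abstract}
An endomorphism of $\mathbb{P}^N$ of degree $d\geq2$ commutes with only finitely many projective transformations. We determine how many there can be. Over any field, the order of the automorphism group scheme divides the polynomial in $d$ that counts $\operatorname{PGL}_{N+1}(\mathbb{F}_d)$. Apart from quadratic maps of the line, only Frobenius has that many automorphisms. In characteristic $0$ we find the exact maximum for all $N\geq 2$ and $d\geq2$, answering a question of de Faria and Hutz. It is $(N+1)!\,(d-1)^N$, except for quadratic maps in odd dimension, where it is $(N+2)!$, and for eleven further pairs $(N,d)$. We also decide, by a condition on its character, whether a finite subgroup of $\operatorname{PGL}_{N+1}(\mathbb{C})$ commutes with a map of any given degree prime to its order.
\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $K$ and integers $N\geq1$ and $d\geq2$. By a \emph{map of degree $d$} we mean a morphism $f:\PP^N\to\PP^N$ given by $N+1$ forms of degree $d$ without a common zero. Its \emph{automorphism group} is
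$$\Aut(f)=\{\alpha\in\PGL_{N+1}: \alpha\circ f=f\circ\alpha\}.$$
This is a finite group scheme \cite{dFH,FMV,PST}, and $|\Aut(f)|$ denotes its order as such. In positive characteristic the order may exceed the number of $K$-points.

For $N=1$, Cai, Hutz, Mayer and Weinreich \cite{CHMW} showed that every finite subgroup of $\PGL_2(\bar\FF_p)$ is an automorphism group. They also found the least degree in which several of these groups appear. For instance, the least degree for $\PGL_2(\FF_q)$ is $q$, attained by $z^q$. This article studies the relation between the group and the degree in every dimension, through two questions.
\begin{enumerate}
\item How large can $\Aut(f)$ be, given $N$ and $d$?
\item Which finite groups commute with a map of a given degree?
\end{enumerate}

Our first answer holds in every characteristic. For any integer $d\geq 2$, put
$$P_N(d)=\frac1{d-1}\prod_{i=0}^{N}\left(d^{N+1}-d^i\right).$$
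When $d$ is a prime power, this is the order of $\PGL_{N+1}(\FF_d)$.

\begin{thm}\label{thm_div}
Let $f$ be a map of degree $d$ on $\PP^N$ over $K$.
\begin{enumerate}
\item\label{div_1} The order of $\Aut(f)$ divides $P_N(d)$.
\item\label{div_2} Suppose $(N,d)\neq(1,2)$. Then $\Aut(f)(K)$ has $P_N(d)$ elements if and only if $d$ is a power of the characteristic of $K$ and $f$ is conjugate to the Frobenius map $[x_0^d:\dots:x_N^d]$.
\end{enumerate}
\end{thm}

In particular, a map that commutes with $\PGL_{N+1}(\FF_q)$ has degree at least $q$. The part of $P_N(d)$ prime to $d$ cannot be lowered, even over $\CC$; see Remark \ref{rmk_lcm}.

We recall what was known about the first question. Levy \cite{Levy} proved that the number of automorphisms is bounded in terms of $N$ and $d$. On $\PP^1(\CC)$ it is at most $\max(60,2d+2)$, and Miasnikov, Stout and Williams \cite{MSW} determined the groups that occur in each degree. On $\PP^2(\CC)$, de Faria and Hutz \cite{dFH} proved the bound $6d^6$, and they asked for an optimal bound. The next theorem gives it in all dimensions.

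\begin{thm}\label{thm_max}
Let $K$ have characteristic $0$, and let $N\geq2$.
\begin{enumerate}
\item\label{max_1} The maximum of $|\Aut(f)|$ over all maps of degree $d$ on $\PP^N$ is
$$(N+1)!\,(d-1)^N,$$
except that it is $(N+2)!$ when $d=2$ and $N$ is odd, and is given by Table \ref{tab_exc} for the eleven pairs listed there.
\item\label{max_2} Suppose $d\geq3$, and either $N\geq6$ or $d\geq12$. The maps that attain the maximum are the conjugates of the morphisms with coordinates
$$x_i^d+c\,x_i\sum_{j\neq i}x_j^{d-1}\qquad(0\leq i\leq N),$$
where $c\in K$.
\end{enumerate}
\end{thm}

\begin{table}[h]
\centering
\begin{tabular}{lll}
\toprule
$(N,d)$ & Maximum & Source of the symmetry\\
\midrule
$(2,2),\ (2,3),\ (2,4)$ & $21,\ 39,\ 63$ & $[x_1^d:x_2^d:x_0^d]$\\
$(3,3),\ (3,5),\ (3,11)$ & $72(d-1)^3$ & two copies of a Platonic map\\
$(3,7)$ & $25920$ & $\PSp_4(3)$\\
$(4,2)$ & $155$ & $[x_1^2:x_2^2:x_3^2:x_4^2:x_0^2]$\\
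$(5,3),\ (5,5),\ (5,11)$ & $1296(d-1)^5$ & three copies of a Platonic map\\
\bottomrule
\end{tabular}
\medskip
\caption{The sporadic maxima in characteristic $0$.}\label{tab_exc}
\end{table}

Thus the optimal bound on $\PP^2(\CC)$ is the larger of $6(d-1)^2$ and $3(d^2+d+1)$. The upper bounds of Theorem \ref{thm_max} also hold for $p$-regular groups in characteristic $p$, that is, for groups of order prime to $p$; see Remark \ref{rmk_regular}.

We answer the second question whenever the degree is prime to the order of the group. The degree need not be large.

\begin{thm}\label{thm_real}
Let $\Gamma\subset\PGL_{N+1}(\CC)$ be finite, and let $d\geq2$ be prime to $|\Gamma|$. There is a map $f$ of degree $d$ with $\Gamma\subseteq\Aut(f)$ if and only if $\Gamma$ is the image of a finite group $G\subset\GL_{N+1}(\CC)$ such that $\tr(g^d)=\tr(g)$ for all $g\in G$.
\end{thm}

The closest earlier results concern smooth hypersurfaces. Gorinov \cite{Gor1} found by topological methods an explicit multiple of the orders of their automorphism groups over $\CC$; see also \cite{GK}. His expression is the unitary analogue of $P_N(d)$, and in characteristic $p$ it controls the part of the order prime to $p$ \cite{Gor2}. We prove Theorem \ref{thm_div} instead by counting solutions of $F(x)-x=a$ for a lift $F$ of $f$, which also controls the wild and infinitesimal parts of the group.

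The analogue of Theorem \ref{thm_max} for hypersurfaces is due to Yang, Yu and Zhu \cite{YYZ} and to Esser and Li \cite{EL}. We follow them in decomposing the representation into primitive blocks and in using the bounds of Collins \cite{Collins}. The dynamical problem needs further arguments, because $F$ can move one eigenspace of an automorphism to another. The proof of Theorem \ref{thm_max} depends on the classification of finite simple groups, through the results collected in the Appendix. The other two theorems do not. The proof of Theorem \ref{thm_real} uses the fact that Frobenius realizes an Adams operation, an idea that goes back to Quillen \cite{Quillen}.

We do not determine the exact maximum in the remaining modular cases.

\begin{question}
Let $K$ have characteristic $p$, and let $d$ range over the integers that are not powers of $p$. Is $|\Aut(f)|$ bounded by a constant, depending only on $N$, times $d^N$?
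\end{question}

Section \ref{sect_div} proves Theorem \ref{thm_div}. Section \ref{sect_real} proves Theorem \ref{thm_real} and constructs the extremal maps. The upper bounds of Theorem \ref{thm_max} are proved in Section \ref{sect_cubic} for $d\geq3$ and in Section \ref{sect_quad} for $d=2$.

\section{Divisibility}\label{sect_div}

\subsection{Lifts}
Throughout, $n=N+1$, $t=d-1$ and $V=K^n$. A map $F:U\to U'$ between vector spaces is \emph{nondegenerate of degree $d$} if it is given by forms of degree $d$ and $F^{-1}(0)=\{0\}$. Such a map is finite. Hence $\dim U\leq\dim U'$, and $F$ is surjective when the dimensions agree.

A map $f$ of degree $d$ lifts to a nondegenerate map $F:V\to V$. Let $\Aut(F)\subset\GL(V)$ be the subgroup scheme commuting with $F$. It is finite, since it satisfies the $n^2$ equations $F(ge_i)=gF(e_i)$, whose leading forms have no nontrivial common zero. A matrix representing an automorphism of $f$ commutes with $F$ up to a unit, and rescaling the matrix by a $t$-th root removes that unit. So there is an exact sequence of group schemes
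\begin{equation}\label{eq_lift}
1\to\mu_t\to\Aut(F)\to\Aut(f)\to1 .
\end{equation}

\begin{lem}\label{lem_basic}
Let a finite group $G$ act linearly on complex vector spaces $U$ and $U'$. Let $F:U\to U'$ be equivariant and nondegenerate of degree $d$.
\begin{enumerate}
\item\label{basic_1} If $\chi$ is a linear character of a subgroup of $G$, then $F$ maps the eigenspace $U_\chi$ into $U'_{\chi^d}$. Hence $\dim U_\chi\leq\dim U'_{\chi^d}$.
\item\label{basic_2} If $G$ acts faithfully on $U$ and trivially on $U'$, then $|G|\leq d^{\dim U}$.
\end{enumerate}
\end{lem}

\begin{proof}
For $u\in U_\chi$ we have $gF(u)=F(\chi(g)u)=\chi(g)^dF(u)$, which proves \eqref{basic_1}. For \eqref{basic_2}, compose $F$ with a general linear projection to arrange $\dim U'=\dim U$. The fibers of $F$ then have at most $d^{\dim U}$ points, and some fiber contains a free orbit.
\end{proof}

\subsection{Counting orbits}
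By \eqref{eq_lift}, Theorem \ref{thm_div} part \eqref{div_1} follows from the next proposition.

\begin{prop}\label{prop_div}
Let $G$ be a subgroup scheme of $\Aut(F)$, and let $w$ be the dimension of its fixed subspace $W=V^G$. Then $|G|$ divides $\prod_{i=w}^{n-1}(d^n-d^i)$.
\end{prop}

\begin{proof}
We use descending induction on $w$, for all algebraically closed fields at once. If $w=n$, then $G$ is trivial. Suppose $w<n$, and put $Q=\prod_{i=w+1}^{n-1}(d^n-d^i)$.

The map $\Lambda(x)=F(x)-x$ is equivariant, so it preserves $W$. Its leading forms are those of $F$. Therefore $\Lambda$ is finite and flat of degree $d^n$ on $V$, and of degree $d^w$ on $W$. Its derivative at $0$ is $-1$, so both $\Lambda$ and $\Lambda|_W$ are \'etale at the generic point of $W$.

Extend scalars to an algebraic closure of the function field of $W$, and let $a\in W$ be the generic point. The scheme $\Lambda^{-1}(a)$ is $G$-stable of length $d^n$. Its points in $W$ lie over the generic point of the original $W$, so they are reduced and there are $d^w$ of them. Removing them leaves a $G$-stable scheme $Y$ of length $d^n-d^w$ that is disjoint from $W$.

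Let $v$ be a point of $Y$. Its stabilizer $G_v$ fixes $W$ and $v$, so $|G_v|$ divides $Q$ by induction. The orbit $O\cong G/G_v$ is a closed subscheme of $Y$ of length $|G|/|G_v|$. Let $Y_v$ be the union of the components of $Y$ that meet $O$, and let $I$ be the nilpotent ideal of $O$ in $Y_v$. Each $I^j/I^{j+1}$ is an equivariant coherent sheaf on $G/G_v$. Its pullback to $G$ is free, so it is locally free of constant rank. It follows that $|G|/|G_v|$ divides the length of $Y_v$, and so $|G|$ divides $Q\cdot\operatorname{length}(Y_v)$. Summing over the orbits shows that $|G|$ divides $Q\,(d^n-d^w)$.
\end{proof}

\subsection{The Frobenius map}

\begin{proof}[Proof of Theorem \ref{thm_div} part \eqref{div_2}]
The Frobenius map commutes with $\PGL_n(\FF_d)$, so it attains the bound. Conversely, suppose that $\Aut(f)(K)$ has $P_N(d)$ elements. Then $\Aut(f)$ is reduced, and $G=\Aut(F)$ has order $\prod_{i=0}^{n-1}(d^n-d^i)$.

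Let $Y$ be the scheme of nonzero solutions of $F(x)=x$, which has length $d^n-1$. By Proposition \ref{prop_div}, the orbit of any point of $Y$ has length at least $d^n-1$, so it equals $Y$. Hence the fixed point scheme $X=Y/\mu_t$ of $f$ is an orbit of $\Aut(f)$, and is reduced. An $F$-stable subspace of dimension $w$ therefore contains exactly $(d^w-1)/t$ points of $X$, and at most $d^n-d^w$ points of $Y$ lie outside it.

Choose $v_1,v_2,\ldots\in Y(K)$ in turn, with $v_{j+1}$ outside the fixed space $W_j$ of the stabilizer $G_j$ of $v_1,\dots,v_j$. For $j\geq1$ the group $G_j$ embeds in $\Aut(f)$, so it is reduced, and
$$[G_j:G_{j+1}]\leq d^n-d^{\dim W_j}.$$
Comparison with $|G|$ forces $W_j=\langle v_1,\dots,v_j\rangle$ for every $j$ and every choice. So the span of any $j$ independent points of $X$ contains exactly $(d^j-1)/t$ points of $X$.

We claim that $K$ contains $\FF_d$ and that $X=\PP^N(\FF_d)$ in suitable coordinates. If $N\geq2$, the count shows that $X$ meets each plane that it spans in a projective plane of order $d$. Thus $X$ is a projective subgeometry of order $d$, and coordinatizing with respect to a frame in $X$ proves the claim.

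If $N=1$, then $d\geq3$, and $\Aut(f)$ is sharply $3$-transitive on $X$. Write $X=S\cup\{\infty\}$ with $0,1\in S$. The stabilizer of $\infty$ is a nonabelian group of affine maps, $2$-transitive on $S$. Its commutator subgroup consists of translations and is transitive on $S$, so $S$ is an additive group. The stabilizer of $0$ and $\infty$ shows that $S\setminus\{0\}$ is a multiplicative group. So $S=\FF_d$.

Now $\Aut(f)$ preserves $X$, and by its order it equals $\PGL_n(\FF_d)$. Since $(n,d)\neq(2,2)$, the commutator subgroup of $G(K)$ is $\SL_n(\FF_d)$. Scale $F$ so that it fixes $e_1$. Then $F$ fixes every vector of $\FF_d^n$. A form of degree $d$ that vanishes on $\FF_d^n$ is zero, so $F=(x_0^d,\dots,x_N^d)$.
\end{proof}

\section{Realizability}\label{sect_real}

\subsection{Degrees prime to the order of the group}

\begin{proof}[Proof of Theorem \ref{thm_real}]
Suppose that $\Gamma\subseteq\Aut(f)$, and let $G$ be its preimage in $\Aut(F)$. The order $t|\Gamma|$ of $G$ is prime to $d$. For $g\in G$, Lemma \ref{lem_basic} part \eqref{basic_1} shows that $\lambda\mapsto\lambda^d$ permutes the eigenvalues of $g$ and preserves their multiplicities. So $\tr(g^d)=\tr(g)$.

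Conversely, let $G$ be as in the statement. Its scalars satisfy $\lambda^d=\lambda$, so $|G|$ is prime to $d$. Let $p$ be a prime factor of $d$, and let $U$ be any complex representation of $G$, with character $\chi$. We construct a representation $U'$ with character $g\mapsto\chi(g^p)$ and an equivariant nondegenerate map $U\to U'$ of degree $p$.

Embed the ring $R$ of Witt vectors of $\bar\FF_p$ in $\CC$. Since $p\nmid|G|$, the representations of $G$ over $\bar\FF_p$, over $R$ and over $\CC$ correspond bijectively, compatibly with characters. Let $M$ be the $R$-lattice corresponding to $U$, and let $M'$ lift the Frobenius twist of $M/pM$. The character of $M'$ is $\chi(g^p)$. Raising coordinates to the $p$-th power is an equivariant map $M/pM\to M'/pM'$. Lift it to forms of degree $p$ over $R$ and average over $G$. The result is equivariant and has the same reduction. Its resultant is therefore a unit, so it is nondegenerate.

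Composing these maps over the prime factors of $d$, with multiplicity, gives an equivariant nondegenerate map of degree $d$ from $V$ to a representation with character $\tr(g^d)$. By hypothesis, that representation is isomorphic to $V$.
\end{proof}

\begin{rmk}\label{rmk_regular}
Let $f$ be a map in characteristic $p$ such that $\Aut(f)(K)$ has order prime to $p$. The same averaging, over the Witt vectors of $K$, lifts $F$ together with $\Aut(F)(K)$ to characteristic $0$. So the upper bounds of Theorem \ref{thm_max} apply to $\Aut(f)(K)$.
\end{rmk}

\subsection{The extremal maps}\label{sect_examples}
The following maps show that the values in Theorem \ref{thm_max} are attained.

\begin{enumerate}
\item The power map $(x_0^d,\dots,x_N^d)$ commutes with $\mu_t\wr S_n$, of order $n!\,t^n$. So do all the maps in Theorem \ref{thm_max} part \eqref{max_2}.

\item The \emph{cyclic map} $(x_1^d,\dots,x_N^d,x_0^d)$ commutes with the cyclic shift and with a diagonal group of order $d^n-1$. These generate a group of order $n(d^n-1)$. This accounts for the pairs $(2,2)$, $(2,3)$, $(2,4)$ and $(4,2)$.

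\item Let $\Phi$ be the binary form of degree $4$, $6$ or $12$ whose roots are the vertices of a regular tetrahedron, octahedron or icosahedron. Klein's \emph{Platonic map} $(-\Phi_y,\Phi_x)$ has degree $d=3$, $5$ or $11$; see \cite{DM}. On $\PP^1$ it commutes with the rotation group of the solid, which has order $6t$. The direct sum of $k$ copies of this map thus commutes with a linear group of order $(6t^2)^kk!$. Take $k=2$ and $k=3$.

\item The group $\Sp_4(3)$ has order $2^7\cdot3^4\cdot5$ and a faithful character of degree $4$ with values in $\mathbb{Q}(\sqrt{-3})$ \cite{ATLAS}. Since $7\equiv1\pmod 3$, Theorem \ref{thm_real} gives a map of degree $7$ on $\PP^3$ that commutes with $\PSp_4(3)$, of order $25920$.

\item On the hyperplane $\sum x_i=0$ of $\CC^{N+2}$, the map with coordinates $x_i^2-\frac1{N+2}\sum_jx_j^2$ commutes with $S_{N+2}$. This is the squaring map of an algebra studied by Harada \cite{Harada}. At a zero of the map, the coordinates agree up to sign and have sum $0$. So the map is nondegenerate when $N$ is odd.
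\end{enumerate}

\begin{rmk}\label{rmk_lcm}
Let $\ell\nmid d$ be a prime. Let $e$ be the order of $d$ modulo $\ell$, or modulo $4$ if $\ell=2$, and put $s=\lfloor n/e\rfloor$. The direct sum of $s$ cyclic maps in $e$ variables and a power map commutes with a group of order $(e(d^e-1))^s\,s!\,t^{n-es}$. The formula for the $\ell$-adic valuation of $d^i-1$ shows that this number has the same $\ell$-part as $tP_N(d)$.
\end{rmk}

\section{Maps of degree at least 3}\label{sect_cubic}

For the upper bounds we may assume $K=\CC$. We begin by restating them.

\begin{notation}
For $n\geq0$ put $\rho_d(n)=n!$, with the following exceptions.
\begin{itemize}
\item $\rho_2(n)=(n+1)!$ for even $n$, and $\rho_2(3)=21$, and $\rho_2(5)=155$.
\item $\rho_d(2)=6$, $\rho_d(4)=72$ and $\rho_d(6)=1296$ for $d=3,5,11$.
\item $\rho_7(2)=4$ and $\rho_7(4)=120$.
\item $\rho_d(2)=3.45$ for all other $d\geq4$.
\item $\rho_3(3)=39/4$ and $\rho_4(3)=7$.
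\end{itemize}
Always $n!\leq\rho_d(n)\leq(n+1)!$, so $\rho_d$ is nondecreasing. The number $3.45$ is only a convenient upper bound.
\end{notation}

By \eqref{eq_lift} and Section \ref{sect_examples}, Theorem \ref{thm_max} part \eqref{max_1} follows once we prove that
\begin{equation}\label{eq_goal}
|\Aut(F)|\leq\rho_d(n)\,t^n
\end{equation}
for all $n\geq1$. We use two elementary inequalities. For $a,b,m,k\geq2$,
\begin{align}
(a+1)!\,(b+1)!&\leq(a+b)! &&\text{if }a+b\geq6,\text{ strictly if }a+b\geq7,\label{eq_sum}\\
(m+1)!^k\,k!&<(mk)! &&\text{unless }(m,k)=(2,2),\ (2,3)\text{ or }(3,2).\label{eq_wreath}
\end{align}
In the three cases excluded from \eqref{eq_wreath}, the left side is $72$, $1296$ and $1152$, which is less than $(mk+1)!$.

For the rest of this section, $d\geq3$ and $\rho=\rho_d$.

\begin{lem}\label{lem_num}
For $a,b\geq1$ and $m,k\geq2$ we have $\rho(a)\rho(b)\leq\rho(a+b)$ and $\rho(m)^kk!\leq\rho(mk)$. Each inequality is strict if the argument on its right side is at least $7$, or if that argument is at least $3$ and $d\geq12$.
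\end{lem}

\begin{proof}
If $a=1$, use $\rho(b)\leq(b+1)!$. Otherwise \eqref{eq_sum} and \eqref{eq_wreath} leave only $\rho(2)^2$, $\rho(2)\rho(3)$, $2\rho(2)^2$, $6\rho(2)^3$ and $2\rho(3)^2$, which are checked directly. The same comparisons give the strict inequalities, since $\rho(m)=m!$ for $m\geq7$, and for $m\neq2$ when $d\geq12$.
\end{proof}

\subsection{Abelian groups}

\begin{prop}\label{prop_ab}
Let $A\subseteq\Aut(F)$ be abelian, with characters $\chi_1,\dots,\chi_n$ on $V$. Let $\Sigma\subseteq S_n$ consist of the permutations $\pi$ for which some automorphism of the character group $\hat A$ sends each $\chi_i$ to $\chi_{\pi(i)}$. Put
$$\kappa=\frac{|A|\,|\Sigma|}{n!\,t^n}.$$
Then $\kappa<1$, except possibly in the following cases.
\begin{enumerate}
\item\label{ab_1} $A$ is the diagonal group $\mu_t^n$, and $\kappa=1$.
\item $n=2$, and $\kappa\leq(d+1)/(d-1)$.
\item $(n,d)=(3,3)$, $(3,4)$ or $(4,3)$, and $\kappa\leq13/8$, $7/6$ or $4/3$ respectively.
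\end{enumerate}
In particular, $\kappa\leq2$ and $|A|\,|\Sigma|\leq\rho(n)\,t^n$.
\end{prop}

\begin{proof}
We use induction on $n$. The $\chi_i$ generate $\hat A$, and by Lemma \ref{lem_basic} the $d$-th power of each is again one of them. The \emph{height} of $\chi\in\hat A$ is the least $h\geq0$ such that $\chi^{d^h}$ has order prime to $d$. Let $h$ be the greatest height of a $\chi_i$.

\emph{Case $h=0$.} The $d$-th power map permutes the distinct $\chi_i$ in cycles, and multiplicities are constant along each cycle. A cycle of length $\ell$ generates a group of order at most $d^\ell-1$. Sort the indices into \emph{types}. One type consists of all cycles of length $1$. For each $\ell\geq2$ and $e\geq1$, one type consists of the cycles of length $\ell$ and multiplicity $e$. The group $\Sigma$ preserves each type.

Suppose there is only one type. If it is the first, then $\kappa\leq1$, with equality only in case \eqref{ab_1}. If it consists of $s$ cycles with parameters $(\ell,e)$, then
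$$\kappa\leq\frac{\beta^s\,s!}{(\ell es)!},\qquad \beta=\frac{\ell\,(e!)^\ell\,(d^\ell-1)}{t^{\ell e}}.$$
If $e\geq2$, then $\beta<\ell\,(e!)^\ell\leq(\ell e)!$, because $d<t^2$. If $e=1$ and $\ell\geq4$, then $\beta<\ell\,(3/2)^\ell<\ell!$. If $(\ell,e)=(3,1)$, then $\beta$ is $39/4$ for $d=3$, is $7$ for $d=4$, and is less than $6$ otherwise. If $(\ell,e)=(2,1)$, then $\beta=2(d+1)/t$. This settles $s=1$. For $s\geq2$ these values give $\beta^ss!<(\ell es)!$, except when $(\ell,e,s,d)=(2,1,2,3)$, where the quotient is $4/3$.

If there are several types, then $\kappa$ is at most the product of their bounds divided by the multinomial coefficient of their sizes. Each bound is at most $2$. At most one type has size $1$, and its bound is $1$. Hence $\kappa\leq2/3$.

\emph{Case $h\geq1$.} Let $k$ indices have height $h$, and let the other $a=n-k\geq1$ characters generate $M\subseteq\hat A$. Every element of $M$ has height less than $h$. So the corresponding $a$ eigenlines span the fixed space of the annihilator of $M$, and this space is $F$-stable. The induction hypothesis applies to the action of $A$ on it. Call the resulting quotient $\kappa'$.

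Let $p$ be a prime factor of $d$, and let $r$ be the $p$-rank of $A$. Some $r$ of the $\chi_i$ form a basis of $\hat A/\hat A^p$. So some $g\in A$ of order $p$ acts on these $r$ lines by the same primitive $p$-th root of unity. By Lemma \ref{lem_basic}, the fixed space of $g$ has dimension at least $r$. Thus $r\leq n/2$.

The group $\hat A/M$ has $k$ generators and exponent dividing $d$. With $j=\min(a,k)$, the rank bound and $\sqrt d\leq t$ give
$$|\hat A/M|\leq d^{\min(k,\,n/2)}\leq (d/t)^j\,t^k .$$
Since $\Sigma$ preserves heights,
$$\kappa\leq\kappa'\,(d/t)^j\binom nj^{-1}.$$
For $j\geq2$ the right side is at most $2\,(3/2)^j\binom{2j}{j}^{-1}<1$. For $j=1$ it is at most $3/4$ if $n=2$, and at most $3/n$ if $n\geq3$. It can equal $1$ only when $n=d=3$.
\end{proof}

\subsection{Primitive groups}
An irreducible finite subgroup of $\GL(U)$ is \emph{primitive} if it permutes no proper direct sum decomposition of $U$. Let $J(m)$ be the largest order of the image in $\PGL_m(\CC)$ of a primitive group of degree $m$. Its values are listed in the Appendix.

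\begin{prop}\label{prop_prim}
Let $L$ be a subnormal subgroup of a primitive group on $U$, where $\dim U=m\geq2$. Suppose there is an $L$-equivariant nondegenerate map $F:U\to U\oplus T$ of degree $d$, where $L$ acts trivially on $T$. Then
$$|L|\leq\rho(m)\,t^m.$$
The inequality is strict if $m\geq7$, or if $m\geq3$ and $d\geq12$.
\end{prop}

\begin{proof}
Let $\lambda$ generate the group $Z$ of scalars in $L$, and put $\bar L=L/Z$. By Lemma \ref{lem_basic}, either $\lambda^d=1$ or $\lambda^d=\lambda$. If $\lambda\neq1$ and $\lambda^d=1$, then $F(U)\subseteq T$, and so $|L|\leq d^m<\rho(m)t^m$. We may therefore assume that
\begin{equation}\label{eq_scalars}
|Z|\text{ divides }t,\qquad\text{and}\qquad F(U)\subseteq U\text{ if }Z\neq1 .
\end{equation}
In particular, $|L|\leq tJ(m)$. We have $J(m)<m!\,t^{m-1}$ if $m\geq9$, and also if $m\geq3$ and $d\geq12$. This settles those cases.

Suppose now that $m\leq8$ and that the proposition fails. Then $|\bar L|$ exceeds $\rho(m)t^{m-1}$, or equals it with $m\geq7$. So $\bar L$ appears in Table \ref{tab_prim} of the Appendix. The number $z$ in its row divides $|Z|$, and hence divides $t$. These two conditions leave only the degrees $d$ listed in the table.

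For each listed degree, the table gives the eigenvalues on $U$ of an element $g\in[L,L]$. In every case there is an eigenvalue $\xi$ whose multiplicity on $U$ exceeds that of $\xi^d$. This contradicts Lemma \ref{lem_basic}, provided that $\xi^d\neq1$ or $F(U)\subseteq U$. By \eqref{eq_scalars}, the proviso holds in every row with $z>1$. Among the rows with $z=1$, only those marked $\dagger$ or $\ddagger$ have $\xi^d=1$.

In the three rows marked $\dagger$ we have $|\bar L|<\rho(m)t^m$. Explicitly,
$$168<189,\qquad 25920<29160,\qquad 51840<82944.$$
So $Z\neq1$, and $F(U)\subseteq U$.

In the two rows marked $\ddagger$ we have $d=3$. Here $[L,L]$ contains $-r$ for every reflection $r$ of the complex reflection group $G_{33}$, or of the Weyl group $W(E_7)$. An invariant cubic form changes sign under each $r$, so it vanishes on $45$ or $63$ hyperplanes and is zero. The components of $F$ in $T$ are invariant cubics. Again $F(U)\subseteq U$.
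\end{proof}

\subsection{Arbitrary groups}

\begin{proof}[Proof of \eqref{eq_goal} for $d\geq3$]
Put $G=\Aut(F)$. Write $V$ as a direct sum of nonzero subspaces permuted by $G$, with as many summands as possible, and call the summands \emph{blocks}. By maximality, the stabilizer of a block acts primitively on it. Let $H$ be the normal subgroup that stabilizes every block. By Clifford's theorem, $H$ acts isotypically on each block. Hence the fixed space of any normal subgroup of $H$ is a sum of blocks.

Let $V_0$ be the fixed space of $[H,H]$, of dimension $n_0$. It is $F$-stable, and it is the sum of the blocks on which $H$ acts by scalars. Let $A$ be the image of $H$ in $\GL(V_0)$, and let $H_0$ be the kernel. The permutations of the blocks of $V_0$ induced by $G$ inject into the group $\Sigma$ of Proposition \ref{prop_ab}. Let $k_m$ be the number of blocks of dimension $m$ outside $V_0$, so that $k_1=0$. Then
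\begin{equation}\label{eq_first}
|G|\leq|A|\,|\Sigma|\,|H_0|\prod_mk_m!\leq\rho(n_0)\,t^{n_0}\,|H_0|\prod_mk_m!.
\end{equation}

We bound $H_0$ with a chain of normal subgroups of $H$. Given $H_j\neq1$, let $W_j$ be its fixed space. Note that $W_0=V_0$. Choose a block $U\not\subseteq W_j$ of least dimension $m$, and let $H_{j+1}$ be the kernel of $H_j$ on $U$. The group $L=H_j/H_{j+1}\subset\GL(U)$ is subnormal in a primitive group. It acts on the $F$-stable space $W_{j+1}$, and it acts trivially on $W_j$. We claim that
\begin{equation}\label{eq_step}
|L|\leq\prod_{B}\rho(\dim B)\,t^{\dim B},
\end{equation}
where $B$ runs over the blocks in $W_{j+1}$ but not in $W_j$.

If $U$ is the only such block, this is Proposition \ref{prop_prim} with $T=W_j$. Otherwise $e=\dim W_{j+1}-\dim W_j$ is at least $2m$. Let $g\in L$ act on $U$ by a scalar $\lambda$. By Lemma \ref{lem_basic}, each of $\lambda,\lambda^d,\lambda^{d^2},\ldots$ is an eigenvalue of $g$ on $W_{j+1}$ of multiplicity at least $m$. At most $e/m$ distinct numbers in this sequence differ from $1$, so $\lambda$ has order at most $d^{e/m}$. Since $d^{1/m}\leq t$, we obtain
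$$\frac{|L|}{t^e}\leq J(m)\left(\frac{d^{1/m}}{t}\right)^e\leq \frac{J(m)\,d^2}{t^{2m}}.$$
As $\rho$ is nondecreasing, it suffices to show that the right side is at most $\rho(m)^2$. It decreases with $d$, and for $2\leq m\leq4$ the comparison is as follows.
$$\begin{array}{c|ccc}
 & m=2 & m=3 & m=4\\ \hline
d=3 & 33.75\leq6^2 & 50.625\leq(39/4)^2 & 911.25\leq72^2\\
d\geq4 & 320/27\leq3.45^2 & 640/81\leq6^2 & 5120/81\leq24^2
\end{array}$$
For $m\geq5$ we have $9J(m)/4^m\leq(m!)^2$. This proves \eqref{eq_step}.

Multiply \eqref{eq_step} over the chain, and apply \eqref{eq_first} and Lemma \ref{lem_num}. This gives
\begin{equation}\label{eq_last}
\frac{|G|}{t^n}\leq\rho(n_0)\prod_m\rho(m)^{k_m}k_m!\leq\rho(n).\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_max} part \eqref{max_2}]
The listed maps attain the maximum, by Section \ref{sect_examples}. Conversely, suppose that $|G|=n!\,t^n$. By the strict inequalities of Lemma \ref{lem_num}, equality in \eqref{eq_last} forces $V$ to be $V_0$ or a single block. Proposition \ref{prop_prim} excludes a single block. So $V=V_0$, and Proposition \ref{prop_ab} gives $A=\mu_t^n$. The blocks are then the coordinate lines, and $F$ preserves each of them.

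Rescale the basis so that $F(e_i)=e_i$. If $g\in G$ and $ge_i=\lambda e_j$, then $\lambda^t=1$. Hence $G=\mu_t\wr S_n$. Commuting with $\mu_t^n$ forces the $i$-th coordinate of $F$ to be a combination of the monomials $x_ix_j^t$. Commuting with $S_n$ then gives the stated form.
\end{proof}

\section{Quadratic maps}\label{sect_quad}

When $d=2$, the power map is not always extremal. We prove a stronger statement that is better suited to induction.

\begin{defn}
A faithful representation $V$ of a finite group $G$ is \emph{admissible} if there is an equivariant nondegenerate quadratic map $F:V\to V\oplus T$, where $G$ acts trivially on $T$.
\end{defn}

The following proposition contains \eqref{eq_goal} for $d=2$, and so completes the proof of Theorem \ref{thm_max}.

\begin{prop}\label{prop_quad}
If $G$ has an admissible representation $V$ of dimension $n$, then $|G|\leq(n+1)!$. If moreover $T=0$, then $|G|\leq\rho_2(n)$.
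\end{prop}

\begin{proof}
We use induction on $n$. If $n=1$, every $\lambda\in G$ satisfies $\lambda^2=\lambda$ or $\lambda^2=1$, and the second alternative with $\lambda\neq1$ requires $T\neq0$. So assume that $n\geq2$ and $G\neq1$.

\emph{Step 1: a normal subgroup with fixed vectors.} Suppose that a normal subgroup $M\neq1$ has a fixed space $V^M$ of dimension $a>0$, and put $b=n-a$. Let $H$ be the kernel of $G$ on $V^M$. Then $V^M$ is admissible for $G/H$. A $G$-stable complement of $V^M$ is admissible for $H$, with $V^M\oplus T$ in place of $T$. By induction,
\begin{equation}\label{eq_split}
|G|\leq(a+1)!\,(b+1)!\leq(n+1)!.
\end{equation}

Suppose also that $T=0$ and that $n$ is odd. If $a,b\geq2$, then \eqref{eq_split} gives $|G|\leq\rho_2(n)$, by \eqref{eq_sum} or by $3!\,4!<155$. If $a=1$, then $G=H$ and $|G|\leq n!$. If $b=1$, then $[G,G]$ has nonzero fixed vectors, and we replace $M$ by $[G,G]$. This leaves only the case in which $G/H$ is abelian and $b\leq1$. The characters of $G/H$ on $V^M$ are closed under squaring, so they generate a group of order at most $2^a$. Hence $|G|\leq2^n\leq\rho_2(n)$.

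From now on we assume that no normal subgroup $M\neq1$ has a nonzero fixed vector. In particular, $G$ acts faithfully on every nonzero subrepresentation.

\emph{Step 2: a normal elementary abelian $2$-subgroup $M\neq 1$.} By Lemma \ref{lem_basic}, the map $F$ sends every eigenspace of $M$ into $T$, so $T\neq0$. Take one $G$-orbit of eigenspaces, consisting of $s$ spaces of dimension $e$. Let $D\supseteq M$ be the subgroup that stabilizes each of them. On each of these spaces $D$ induces a group of order at most $2^e$, by Lemma \ref{lem_basic} part \eqref{basic_2}. If $e\geq2$, then
$$|G|\leq2^{es}s!\leq(e+1)!^s\,s!\leq(es+1)!\leq(n+1)!.$$

If $e=1$, then $D$ is elementary abelian, of rank $r$ say. Let $x$ and $y=gx$ span two distinct lines of the orbit. Then $F(x)=F(y)$, so $F(x+iy)=2iB(x,y)$, where $B$ is the polarization of $F$. Thus $B(x,y)\neq0$, and the product of the characters of $D$ on $x$ and on $y$ occurs in $V$.

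Choose $r$ lines of the orbit whose characters form a basis of $\hat D$. These characters and their pairwise products show that $n\geq r(r+1)/2$. An element of $G$ that stabilizes these $r$ lines acts trivially on $\hat D$, so it lies in $D$. Therefore
$$|G|\leq2^r\frac{n!}{(n-r)!}\leq(n+1)!.$$

\emph{Step 3: a normal elementary abelian $p$-subgroup $M\neq1$, with $p$ odd.} Squaring permutes the characters of $M$ on $V$ in cycles of some length $\ell\geq2$, and $F$ maps $V_\chi$ onto $V_{\chi^2}$. Take one $G$-orbit of cycles, consisting of $s$ cycles of multiplicity $e$, and put $m=\ell e$.

The stabilizer of a character $\chi$ has index at most $\ell$ in the stabilizer of its cycle. Its action on all the eigenspaces of the cycle is determined by its action on $V_\chi$. There it commutes with the $\ell$-th iterate of $F$, which has degree $2^\ell\geq4$. Section \ref{sect_cubic} therefore gives
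$$|G|\leq\beta^ss!,\qquad\beta=\ell\,\rho_{2^\ell}(e)\,(2^\ell-1)^e.$$
If $e=1$, then $\beta=6,21,60,155$ for $\ell=2,3,4,5$, and $\beta\leq\ell!$ for $\ell\geq6$. If $e\geq2$, then $\beta\leq2\ell\,e!\,(2^\ell-1)^e$, which is $72$ for $m=4$ and at most $m!$ for $m\geq6$. So $\beta\leq\rho_2(m)$ in all cases. By \eqref{eq_wreath} and the remark following it, $|G|\leq\rho_2(ms)\leq\rho_2(n)$.

\emph{Step 4: no nontrivial abelian normal subgroup.} The socle of $G$ is a product $S_1\times\dots\times S_k$ of nonabelian simple groups, and $G$ embeds in its automorphism group. Let $\nu_i\geq3$ be the least degree of a nontrivial representation of $S_i$. By fact (A3) of the Appendix, $|\Aut(S_i)|\leq(2\nu_i)!/2$.

Suppose first that some factor, say $S_1$, has nonzero fixed vectors. Its fixed space has dimension and codimension at least $3$. Let $c$ be the number of conjugates of $S_1$ in $G$, so that $c\leq n/3$. Applying \eqref{eq_split} to the normalizer of $S_1$ gives
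$$|G|\leq24\,c\,(n-2)!.$$
This is at most $n!$ for $n\geq9$, and at most $(n+1)!$ for $n=6$ and $n=8$. For $n=7$ we have $c=1$, since two conjugates would split $V$ into two subspaces of equal dimension. So $|G|\leq7!$ in that case.

Suppose next that no factor has nonzero fixed vectors. Each irreducible constituent of the socle is then a tensor product of nontrivial representations of all the $S_i$. If $k\geq2$, this gives $n\geq\prod\nu_i$, and
$$|G|\leq k!\prod_i\frac{(2\nu_i)!}{2}\leq\Big(\prod_i\nu_i\Big)!\leq n!.$$
The middle inequality is checked directly for $k=2$, and follows for larger $k$ by induction. If $k=1$ and $V$ is reducible under $S_1$, then $n\geq2\nu_1$, and again $|G|\leq n!$.

It remains to treat the case in which $k=1$, the group $S_1$ acts irreducibly, and $|G|>n!$. We apply (A3). For the ten exceptional pairs listed there, $V$ does not occur in $\Sym^2V$, so $F(V)\subseteq T$. But the $S_1$-invariant quadratic forms on $V$ are all proportional, so they have a common nontrivial zero. This is a contradiction.

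So $S_1=A_{n+1}$ acts on the hyperplane $\sum x_i=0$ of $\CC^{n+1}$, and $G$ embeds in the symmetric group of degree $n+1$. This proves the first bound, and also the second when $n$ is even. Finally, let $n$ be odd and $T=0$. Put $v=(1,\dots,1,-1,\dots,-1)\in V$. The subgroup of $A_{n+1}$ that preserves $\{\pm v\}$ fixes $F(v)$, and it is transitive on the coordinates. Hence $F(v)=0$, a contradiction.
\end{proof}

\section*{Appendix}

We collect the facts about finite linear groups used in Sections \ref{sect_cubic} and \ref{sect_quad}.

\medskip\noindent\textbf{(A1)} By Collins \cite[Theorem A]{Collins}, $J(m)=(m+1)!$ for $m=10$, $m=11$ and $m\geq13$. The other values are as follows.
$$\begin{array}{c|ccccc}
m&2&3&4&5&6\\ \hline
J(m)&60&360&25920&25920&6531840
\end{array}$$
$$\begin{array}{c|cccc}
m&7&8&9&12\\ \hline
J(m)&1451520&348364800&4199040&448345497600
\end{array}$$

\medskip\noindent\textbf{(A2)} Let $L$ be subnormal in a primitive group $P$ of degree $m$, and let bars denote images in $\PGL_m(\CC)$. Suppose that $|\bar L|$ exceeds $10$, $39$, $576$, $1920$, $41472$ for $m=2,3,4,5,6$ respectively, or is at least $322560$, $5160960$ for $m=7,8$ respectively. Then $\bar L$ appears in Table \ref{tab_prim}. Up to rounding down, these cutoffs are the least values of $\rho_d(m)t^{m-1}$ for $d\geq3$.

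For $m\leq7$ this is read from the classifications of Blichfeldt \cite{Blichfeldt}, Brauer \cite{Brauer}, Lindsey \cite{Lindsey} and Wales \cite{Wales}, which are summarized in \cite[\S8.5]{Feit}.

For $m=8$ we use the generalized Fitting subgroup of $P$, on which $\bar P$ acts faithfully; compare \cite{Collins}. It is a central product of scalars, quasisimple groups, and at most one extraspecial $2$-group. The product of the degrees of the factors divides $8$. If no factor has degree $8$, then
$$|\bar P|\leq\max(60\cdot25920,\ 60^3\cdot3!)=1555200.$$
An extraspecial factor of degree $8$ gives $\bar P/2^6\subseteq\Sp_6(2)$, and the proper subgroups of $\Sp_6(2)$ have order at most $51840$. By \cite{HM}, a quasisimple factor of degree $8$ covers one of $A_6$, $A_8$, $A_9$, $\PSL_2(7)$, $\PSL_2(8)$, $\PSL_2(17)$, $\PSL_3(4)$, $\Sp_6(2)$ or $\Omega_8^+(2)$. Only the last has more than $1451520$ automorphisms.

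\begin{table}[ht]
\centering\footnotesize
\begin{tabular}{cllcll}
\toprule
$m$ & $\bar L$ & $|\bar L|$ & $z$ & $d$ & Eigenvalues\\
\midrule
2 & $A_4$ & 12 & 2 & none & \\
  & $S_4$ & 24 & 2 & 3 & $\omega,\bar\omega$\\
  & $A_5$ & 60 & 2 & 3, 9, 15 & $\omega,\bar\omega$\\
  & & & & 5, 7, 13, 17 & $\zeta,\bar\zeta$\\
\midrule
3 & $A_5$ & 60 & 1 & 3 & $1,\zeta,\bar\zeta$\\
  & $\PSL_2(7)$ & 168 & 1 & 3, 5, 6 & $\eta,\eta^2,\eta^4$\\
  & & & & $4^\dagger$ & $1,-1,-1$\\
  & $3^2{:}Q_8,\ 3^2{:}\SL_2(3)$ & 72, 216 & 3 & 4 & $1,-1,-1$\\
  & $A_6$ & 360 & 3 & 4 & $1,-1,-1$\\
  & & & & 7 & $1,\zeta,\bar\zeta$\\
\midrule
4 & $S_6,\ A_7,\ S_4\wr C_2$ & 720, 2520, 1152 & 2 & 3 & $\omega^{[2]},\bar\omega^{[2]}$\\
  & $A_5\times A_4,\ A_5\times S_4,\ A_5^2$ & 720, 1440, 3600 & 2 & 3 & $\omega^{[2]},\bar\omega^{[2]}$\\
  & $2^4.\Omega_4^-(2),\ 2^4.\mathrm{O}_4^-(2)$ & 960, 1920 & 2 & 3 & $\omega^{[2]},\bar\omega^{[2]}$\\
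  & $2^4.\SL_2(4),\ 2^4.\Sigma\mathrm{L}_2(4)$ & 960, 1920 & 4 & none & \\
  & $2^4.A_6,\ 2^4.S_6$ & 5760, 11520 & 4 & 5 & $\zeta,\zeta^2,\zeta^3,\zeta^4$\\
  & $A_5\wr C_2$ & 7200 & 2 & 3, 5 & $\zeta^{[2]},\bar\zeta^{[2]}$\\
  & $\PSp_4(3)$ & 25920 & 2 & 3, 9 & $\omega^{[2]},\bar\omega^{[2]}$\\
  & & & & 5 & $\zeta,\zeta^2,\zeta^3,\zeta^4$\\
\midrule
5 & $5^2{:}\SL_2(5)$ & 3000 & 5 & none & \\
  & $\PSp_4(3)$ & 25920 & 1 & $3^\ddagger$ & $1^{[2]},\omega^{[3]}$\\
  & & & & $4^\dagger$ & $1,(-1)^{[4]}$\\
\midrule
6 & $W(E_6)$ & 51840 & 1 & $3^\dagger$ & $\omega^{[3]},\bar\omega^{[3]}$\\
  & $J_2$ & 604800 & 2 & 3 & $\omega^{[3]},\bar\omega^{[3]}$\\
  & $\PSU_4(3)$ & 3265920 & 6 & none & \\
  & $\PSU_4(3).2$ & 6531840 & 6 & 7 & $\eta,\eta^2,\dots,\eta^6$\\
\midrule
7 & $\Sp_6(2)$ & 1451520 & 1 & $3^\ddagger$ & $1,\omega^{[3]},\bar\omega^{[3]}$\\
\midrule
8 & $2^6.\Sp_6(2)$ & 92897280 & 4 & none & \\
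  & $\Omega_8^+(2),\ \Omega_8^+(2).2$ & $\leq348364800$ & 2 & 3 & $\omega^{[4]},\bar\omega^{[4]}$\\
\bottomrule
\end{tabular}
\medskip
\caption{Large subnormal subgroups of primitive groups.}\label{tab_prim}
\end{table}

The last three columns of Table \ref{tab_prim} have the following meaning.
\begin{itemize}
\item The group $[L,L]$, which depends only on $\bar L$, contains the scalars $\mu_z$.
\item The column $d$ lists all $d\geq3$ with $z\mid t$ and $\rho_d(m)t^{m-1}<|\bar L|$. For $m\geq7$, allowing equality adds no further degree.
\item The last column gives the eigenvalues of an element of $[L,L]$. Here $\omega$, $\zeta$ and $\eta$ are suitable primitive roots of unity of orders $3$, $5$ and $7$, and $\xi^{[j]}$ stands for $j$ copies of $\xi$.
\end{itemize}
For the almost simple groups, these entries come from the character tables in \cite{ATLAS}. For $m=2$, and for the products and wreath products of degree $4$, the element lies in a subgroup $\SL_2(3)$ or $\SL_2(5)$ acting on one tensor factor. For the two solvable groups of degree $3$, it is an involution of determinant $1$.

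For the groups $2^4.X$ and $2^6.X$, an element $g$ of odd order has $|\tr g|^2$ equal to the number of its fixed vectors in $2^4$ or $2^6$. Together with $\det g=1$, this determines the listed eigenvalues. If $X$ is transitive on nonzero vectors, then it preserves no nondegenerate quadratic form, and this forces $z=4$.

\medskip\noindent\textbf{(A3)} Let $S$ be a nonabelian simple group, and let $V$ be a nontrivial irreducible representation of degree $n$ with $|\Aut(S)|>n!$. Then either $S=A_{n+1}$ and $V$ is the deleted permutation representation, up to an automorphism of $S$, or $(S,n)$ is one of
\begin{gather*}
(A_5,3),\quad(\PSL_2(7),3),\quad(\PSL_2(11),5),\quad(\PSp_4(3),5),\quad(\PSp_4(3),6),\\
(\PSU_3(3),6),\quad(\PSU_3(3),7),\quad(\Sp_6(2),7),\quad(\PSU_5(2),10),\quad(\PSp_6(3),13).
\end{gather*}
Consequently, $|\Aut(S)|\leq(2n)!/2$ for every nontrivial irreducible representation of every such $S$. For these ten pairs, $V$ does not occur in $\Sym^2V$.

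For $n\leq250$ the list is read from the tables of Hiss and Malle \cite{HM}. For $n>250$, the bounds of Landazuri and Seitz \cite{LS} give $|\Aut(S)|\leq n^{10\log_2n}<n!$ for groups of Lie type, and the sporadic groups have fewer than $250!$ automorphisms. For $j\geq7$, the group $A_j$ has $n\geq j-1$, with equality only for the deleted permutation representation.

In the order listed, the character tables \cite{ATLAS} give the constituents of $\Sym^2V$ as
$$1+5,\quad 6,\quad V^*+10,\quad 15,\quad 1+20,\quad 21,\quad 1+27\text{ or }V^*+21,\quad 1+27,\quad 55,\quad 91,$$
where each number is the degree of an irreducible constituent. In the two cases where $V^*$ appears, it is not isomorphic to $V$.

\end{document}
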